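\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\poly}{\mathrm{poly}}

\title{Nearly Optimal Comparison Complexity of\\ Combinatorial Optimization with Bounded Weights}
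\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF$ be an arbitrary family of subsets of $n$ elements with hidden weights, and suppose that the only permitted question is which of two members of $\cF$ is heavier. We show that for integer weights of absolute value at most $B$, an optimal member can be found deterministically with $O(n\log n\log(nB))$ questions. For polynomially bounded weights this determines the complexity of the problem up to a factor $O(\log^2 n)$. The best previous bounds were $O(n^2\log^2 n)$ and $O(nB\log(nB))$ [Cohen-Addad et al.\ 2025]. We also obtain nearly linear bounds for randomly perturbed real weights, for approximate optimization over any point set, and for learning halfspaces with a margin, in each case independent of the number of feasible points. For perfect matchings, linear matroid intersection and other families, a variant runs in time $\poly(n,B)$. The proofs rest on the center-of-gravity method, used as in the bipartite matching protocol of Blikstad, van den Brand, Efron, Mukhopadhyay and Nanongkai [FOCS'22]. Exact optimization with worst-case unbounded weights remains open.
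\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{linear combinatorial optimization} we are given a family $\cF$ of feasible subsets of an $n$-element ground set, and we look for a set $S\in\cF$ of maximum (or minimum) weight $w(S)=\sum_{e\in S}w_e$. Matchings, paths, cuts and traveling salesman tours are all of this form. We study the problem in the \emph{comparison oracle} model of Cohen-Addad et al.~\cite{CDG25}. The family is known and the weights are hidden. A query names two \emph{feasible} sets $S,T\in\cF$ and reveals the sign of $w(S)-w(T)$. The model captures situations in which complete solutions can be ranked against each other but cannot be scored. Cohen-Addad et al.\ ask how many comparisons are needed, and when the optimum can be found efficiently. We answer the first question, up to logarithmic factors, for polynomially bounded weights. Table~\ref{tab:results} lists our bounds.

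\paragraph{Set families.}
If $\cF$ consists of the singletons, then $\Omega(n)$ comparisons are necessary. It is not obvious that any polynomial number suffices in general, since $\cF$ may be exponentially large and may contain no two sets that are close to each other. Building on the inference dimension of Kane, Lovett, Moran and Zhang~\cite{KLMZ17,KLM19}, Cohen-Addad et al.\ proved an upper bound of $O(n\log^2 n\log|\cF|)=O(n^2\log^2 n)$ for real weights. For integer weights with $|w_e|\le B$ they gave a second algorithm, which sorts all of $\cF$ with $O(nB\log(nB))$ comparisons. They obtained nearly linear bounds for special families such as the bases of a matroid. Fox and Woodruff~\cite{FW26} have since studied symmetric submodular functions and weighted cuts in the same model.

For a general family, both upper bounds are at least quadratic as soon as $B\ge n$. The restriction to feasible sets is an obstacle here. The nearly optimal linear decision trees of Hopkins, Kane, Lovett and Mahajan~\cite{HKLM20}, for example, rely on querying arbitrary linear forms. We close the gap for polynomially bounded weights and improve the dependence on $B$ exponentially.

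\begin{theorem}\label{thm:main}
For every family $\cF$ on $n\ge 2$ elements and every $B\ge1$, there is a deterministic algorithm that finds an optimal set with $O(n\log n\log(nB))$ comparisons, whenever the weights are integers in $[-B,B]$.
\end{theorem}

Thus $O(n\log^2 n)$ comparisons suffice when $B=\poly(n)$. For instance, an optimal traveling salesman tour in a known graph with $m$ edges and polynomially bounded integer lengths can be found by comparing $O(m\log^2 m)$ pairs of tours. Real weights can be handled as well, provided they contain a little randomness.

\begin{corollary}\label{cor:smoothed}
Suppose that the weights are independent random variables in $[-1,1]$, each with density at most $\phi$. For every family $\cF$ and every $p\in(0,1/2]$, an exactly optimal set can be found with probability at least $1-p$ using $O(n\log n\log(n\phi/p))$ comparisons.
\end{corollary}

We do not obtain a subquadratic bound for exact optimization with \emph{worst-case} real weights. See Remark~\ref{rem:real} and Section~\ref{sec:open}.

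\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Problem} & \textbf{Previous upper bounds} & \textbf{This paper}\\ \hline
Any family, integer weights & $O(n^2\log^2 n)$, $O(nB\log(nB))$ \cite{CDG25} & $O(n\log n\log(nB))$\\ \hline
Any family, perturbed weights & $O(n^2\log^2 n)$ \cite{CDG25} & $O(n\log n\log(n\phi/p))$\\ \hline
Any point set, error $\eps$ & $\tO(d\log|V|)$ \cite{CDG25} & $O(d\log^2(d/\eps))$\\ \hline
Halfspace, margin $\gamma$ & $\tO(d\log|V|)$ \cite{KLMZ17} & $O(d\log^2(d/\gamma))$\\ \hline
Subset Sum, integer weights & $O(n^2\log n)$ \cite{KLM19}, $O(nB\log(nB))$ \cite{CDG25} & $O(n\log n\log(nB))$\\ \hline
\end{tabular}
\caption{Numbers of queries. Here $\tO$ hides factors polylogarithmic in $d$, $1/\eps$ and $1/\gamma$. The first row has a lower bound of $\Omega(n)$ and the third a lower bound of $\Omega(d\log(1/\eps))$.}
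\label{tab:results}
\end{table}

\paragraph{Point sets and halfspaces.}
More generally, let $V\subset\R^d$ be a known finite set and let $x\in\R^d$ be hidden. A comparison of $v,v'\in V$ returns the sign of $x\cdot(v-v')$. A closely related task is to classify all points of $V$ with respect to a hidden halfspace $\{v:x\cdot v\ge\theta\}$, using comparisons and \emph{label queries}, which tell whether one point of $V$ lies in the halfspace~\cite{KLMZ17}. The known algorithms for both tasks spend $\tO(d)$ queries on each halving of $V$. Even after $V$ is replaced by an $\eps$-net, this can amount to $d^2$ queries. We remove the dependence on $|V|$.

\begin{theorem}\label{thm:geometric}
Let $V\subset[0,1]^d$ be finite, where $d\ge2$, and let $\eps,\gamma\in(0,1]$. The following can be done deterministically for every hidden $x\in[-1,1]^d$.
\begin{itemize}
\item A point $\hat v\in V$ with $x\cdot\hat v\ge\max_{v\in V}x\cdot v-\eps$ can be found with $O(d\log^2(d/\eps))$ comparisons.
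\item If $|x\cdot v-\theta|\ge\gamma$ for all $v\in V$, then all labels can be found with $O(d\log^2(d/\gamma))$ comparisons and label queries.
\end{itemize}
\end{theorem}

\paragraph{Running time.}
The algorithms above are efficient only in the number of queries, which is all that can be expected for NP-hard families. We say that $\cF$ has a \emph{pseudo-polynomial exact algorithm} if, given $a\in\Z^n$ and $t\in\Z$, one can decide whether some $S\in\cF$ has $a(S)=t$ in time $\poly(n,\|a\|_\infty)$. Randomized algorithms with bounded error are allowed. Examples are spanning trees and arborescences~\cite{BP87}, perfect matchings in general graphs and common bases of two linear matroids~\cite{MVV87,CGM92}, and paths in acyclic digraphs.

\begin{theorem}\label{thm:efficient}
Suppose that $\cF$ has a pseudo-polynomial exact algorithm and the weights are integers in $[-B,B]$. Then a randomized algorithm finds an optimal set with high probability, using $\poly(n,B)$ time and $O(n\log^2 n\log(nB))$ comparisons in expectation.
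\end{theorem}

For comparison, \cite{CDG25} gives time $\poly(n,B)$ with $O(nB\log(nB))$ comparisons for the bases of one linear matroid. For real weights, it gives polynomial-time algorithms for several families, including perfect matchings in complete bipartite graphs.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:open} lists open problems. Section~\ref{sec:upper} proves Theorems~\ref{thm:main} and~\ref{thm:geometric} and their consequences. Section~\ref{sec:efficient} proves Theorem~\ref{thm:efficient}, and Section~\ref{sec:lower} contains the lower bounds.

\subsection{Technical Overview}\label{sec:overview}

\paragraph{Upper bounds.}
Our starting point is the protocol of Blikstad et al.~\cite{BBEMN22} for bipartite matching. They observed that when only information is charged for, the center-of-gravity method~\cite{Lev65,New65} becomes the method of choice. Each cheap cut removes a constant fraction of a convex body. A small relaxation of the constraints, harmless by integrality, keeps the volume above $2^{-O(n\log n)}$. So $O(n\log n)$ cuts suffice.

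We apply this to the body $K$ of weight vectors that approximately agree with the answers so far. One ingredient is missing. In the matching protocol, a cut through the center of $K$ is available whenever the problem is not yet solved. Here the only available hyperplanes are orthogonal to differences of feasible points, and all of them may pass far from the center while the optimum is still unknown.

Our main observation is that \emph{this can happen only when the instance has become small}. Let $c$ be the center of gravity of $K$, and slice $V$ into polynomially many thin slabs according to the value of $c\cdot v$. If $v$ and $v'$ lie in the same slab, then $c$ almost lies on the hyperplane orthogonal to $v-v'$. So there are two cases.
\begin{itemize}
\item $K$ is wide in the direction $v-v'$. Then comparing $v$ with $v'$ removes a constant fraction of $K$, whatever the answer.
\item $K$ is narrow in that direction. Then $v$ and $v'$ have almost the same value under every vector in $K$, including the true one.
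\end{itemize}
We keep cutting while some slab contains a pair of the first kind. Afterwards each slab can be replaced by a single representative. We still do not know which slab is best, since the true vector may order the slabs quite differently from $c$. But only polynomially many points remain, so the halving technique of~\cite{KLMZ17,KLM19,CDG25} now needs only logarithmically many rounds.

Several related ideas are known. Kahn and Linial~\cite{KL91} used a center of gravity to find a balanced comparison in a partial order. Choosing questions that cut a polyhedron of utilities near its center is an established heuristic in conjoint analysis~\cite{THS04}. The dual ellipsoid algorithm of~\cite{CDG25} also shrinks a body of weight vectors, but it attempts a complete optimality certificate for each cut. What is new here is the dichotomy above and the resulting reduction of an arbitrary instance to one of polynomial size (Lemma~\ref{lem:buckets}).

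\paragraph{Lower bounds.}
Our lower bounds are short counting and adversary arguments. Besides showing that the upper bounds are nearly tight, they explain why the optimum has to be found without sorting. A version of Fredman's bound for sumsets~\cite{Fre76} shows that sorting $\cF$ can require $\Omega(n^2)$ comparisons already for $B=O(n^2)$.

\subsection{Open problems}\label{sec:open}

\begin{enumerate}
\item \textbf{Unbounded weights.} Theorem~\ref{thm:main} is subquadratic for $\log B\le n^{1-\Omega(1)}$, but it gives nothing new when the weights have $n$ bits. Do $\tO(n)$ comparisons suffice for all real weights? A first step would be a multiplicative approximation for nonnegative weights of arbitrary magnitude.
\item \textbf{Weaker oracles.} Does Theorem~\ref{thm:efficient} hold if we can only optimize \emph{known} linear objectives over $\cF$?
\item \textbf{Logarithmic factors.} Our first phase uses $O(d\log(d/\eps))$ comparisons, and the extra logarithm comes entirely from the second. Can it be removed?
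\end{enumerate}

\section{Comparison Upper Bounds}\label{sec:upper}

Throughout this section, $d\ge2$, the set $V\subset[0,1]^d$ is known and finite, and $x\in[-1,1]^d$ is hidden. We call $V$ \emph{Boolean} if $V\subseteq\{0,1\}^d$. The \emph{label} of $v$ is positive if $x\cdot v\ge\theta$ and negative otherwise, where $\theta$ is hidden. All our upper bounds on queries follow from the next theorem.

\begin{theorem}\label{thm:general}
Let $\eps\in(0,1]$. Put $\kappa=\log d$ if $V$ is Boolean and $\kappa=\log(d/\eps)$ otherwise. Each of the following tasks has a deterministic algorithm that makes $O(d\,\kappa\log(d/\eps))$ queries.
\begin{enumerate}
\item[(a)] Using comparisons, find $\hat v\in V$ with $x\cdot\hat v\ge\max_{v\in V}x\cdot v-\eps$.
\item[(b)] Using comparisons and label queries, output labels that are correct for every $v\in V$ with $|x\cdot v-\theta|>\eps$.
\end{enumerate}
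\end{theorem}

\paragraph{Overview.}
Section~\ref{sec:cut} reduces $V$ to $\poly(d/\eps)$ representatives. Section~\ref{sec:sieve} solves both tasks on the representatives. Section~\ref{sec:apps} combines the two steps and derives the results of the introduction.

\paragraph{Convex bodies.}
For a convex body $K\subset\R^d$, let $c_K$ be its center of gravity. For $u\in\R^d$, let $\sigma_K(u)$ be the standard deviation of $y\cdot u$ when $y$ is uniform in $K$. We use three classical facts.

\begin{fact}\label{fact:convex}
Let $K\subset\R^d$ be a convex body, let $u\ne0$, and let $Z=(y-c_K)\cdot u/\sigma_K(u)$ for $y$ uniform in $K$. Then:
\begin{enumerate}
\item[(i)] $\Pr[Z\ge0]\le1-1/e$ \textup{\cite{Gru60}};
\item[(ii)] the density of $Z$ is at most $1$ everywhere, since $Z$ is log-concave with mean $0$ and variance $1$ \textup{\cite[Lemma~5.5]{LV07}};
\item[(iii)] $|(y-c_K)\cdot u|\le(d+1)\,\sigma_K(u)$ for every $y\in K$ \textup{\cite[Theorem~4.1]{KLS95}}.
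\end{enumerate}
\end{fact}

\subsection{Reducing the instance by cutting planes}\label{sec:cut}

The goal of this subsection is the following lemma.

\begin{lemma}\label{lem:buckets}
For $\eps\in(0,1]$, Algorithm~\ref{alg:cut} makes $O(d\log(d/\eps))$ comparisons and returns a partition of $V$ into at most $102d^2/\eps$ classes, such that $|x\cdot v-x\cdot v'|\le\eps$ whenever $v$ and $v'$ lie in the same class.
\end{lemma}

\paragraph{The body of candidate weights.}
Fix a parameter $\eta\in(0,1]$ and start from $K=[-2,2]^d$. When a comparison shows that $x\cdot u\ge0$ for a difference $u=v-v'$, we add the relaxed constraint $y\cdot u\ge-\eta$ to $K$. The relaxation keeps $K$ from collapsing, even if $x$ lies on many of the queried hyperplanes. The body depends only on the answers, so $c_K$ and $\sigma_K$ can be computed without further queries.

\begin{algorithm}[t]
\DontPrintSemicolon
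\caption{Partitioning $V$ into classes of nearly equal value}\label{alg:cut}
\KwIn{$V\subset[0,1]^d$, accuracy $\eps$, comparison access to $x$}
$\eta\gets\eps/(25d)$ and $K\gets[-2,2]^d$\;
\While{true}{
  $V_j\gets\{v\in V: j\eta\le c_K\cdot v<(j+1)\eta\}$ for all $j\in\Z$\;
  \If{no $V_j$ contains points $v,v'$ with $\sigma_K(v-v')\ge12\eta$}{
     \Return the nonempty sets $V_j$\;
  }
  compare such a pair, and name the points so that $x\cdot v\ge x\cdot v'$\;
  $K\gets K\cap\{y: y\cdot(v-v')\ge-\eta\}$\;
}
\end{algorithm}

\begin{claim}\label{clm:floor}
At all times $x\in K$ and $\vol(K)\ge(2\eta/d)^d$.
\end{claim}

\begin{proof}
We show that $K$ contains the cube $x+[-\eta/d,\eta/d]^d$. This cube lies in $[-2,2]^d$. Every added constraint has $x\cdot u\ge0$ and $\|u\|_1\le d$, so every $y$ in the cube satisfies $y\cdot u\ge-(\eta/d)\|u\|_1\ge-\eta$.
\end{proof}

\begin{claim}\label{clm:cut}
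If $|c_K\cdot u|+\eta\le\sigma_K(u)/6$, then $\vol(K\cap\{y:y\cdot u\ge-\eta\})\le\frac45\vol(K)$.
\end{claim}

\begin{proof}
In the notation of Fact~\ref{fact:convex}, the inequality $y\cdot u\ge-\eta$ implies
\[
Z\ge-\frac{|c_K\cdot u|+\eta}{\sigma_K(u)}\ge-\frac16.
\]
By (i) and (ii), this event has probability at most $1-1/e+1/6<4/5$.
\end{proof}

The hypothesis of Claim~\ref{clm:cut} is the same for $u$ and $-u$, so the volume drops whichever answer we receive.

\begin{proof}[Proof of Lemma~\ref{lem:buckets}]
Whenever the algorithm compares $v$ and $v'$, the difference $u=v-v'$ has $|c_K\cdot u|\le\eta$ and $\sigma_K(u)\ge12\eta$. Hence Claim~\ref{clm:cut} applies. The initial volume is $4^d$, so by Claim~\ref{clm:floor} the number of comparisons is at most $d\log_{5/4}(2d/\eta)=O(d\log(d/\eps))$.

Consider the final body $K$, and let $u=v-v'$ for two points of one class. Then $|c_K\cdot u|\le\eta$ and $\sigma_K(u)<12\eta$. Since $x\in K$, Fact~\ref{fact:convex}(iii) gives
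\[
|x\cdot u|\le|c_K\cdot u|+(d+1)\sigma_K(u)\le\eta+12(d+1)\eta\le25d\eta=\eps.
\]
Finally, $|c_K\cdot v|\le2d$ for all $v\in V$. So at most $4d/\eta+2\le102d^2/\eps$ classes are nonempty.
\end{proof}

\subsection{Sieving the representatives}\label{sec:sieve}

The method of this subsection is due to~\cite{KLMZ17,KLM19} and was adapted to optimization in~\cite{CDG25}. We give a full proof because we need a deterministic form that tolerates errors and spends only $O(1)$ comparisons per sampled point.

Let $U\subseteq V$ be nonempty, and fix a tolerance $\zeta$ and a number $\bar\zeta$ as follows. If $V$ is Boolean, then $\zeta=0$ and $\bar\zeta=1$. Otherwise $\zeta=\bar\zeta\in(0,1]$. Let $k$ be the least positive integer with
\begin{equation}\label{eq:k}
2^k>(2k/\bar\zeta+1)^d.
\end{equation}
Then $k=O(d\log(d/\bar\zeta))$, and also $(2k)^d\le2^k$.

\begin{lemma}\label{lem:sieve}
Both tasks of Theorem~\ref{thm:general} can be solved on $U$ deterministically, with $d\zeta$ in place of $\eps$, using $O(k\log(2|U|))$ queries.
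\end{lemma}

We break ties between points lexicographically. The resulting strict order on $U$ is induced by the linear function $x+(\tau,\tau^2,\dots,\tau^d)$ for small $\tau>0$. Call a strict order \emph{linear} if some linear function induces it. A set of $j$ points has at most $j^{2d}$ linear orders, because $\binom j2$ hyperplanes cut $\R^d$ into at most $(\binom j2+1)^d$ open cells.

\begin{definition}
The \emph{cover} of a list $C=(y_1,\dots,y_j)$ of points is
\[
\cov(C)=y_1+\cone\{y_{i+1}-y_i:1\le i<j\}+[-\zeta,\zeta]^d.
\]
The cover of the empty list is empty.
\end{definition}

Since $\|x\|_1\le d$, the definition immediately gives the following.

\begin{observation}\label{obs:sound}
Let $v\in\cov(C)$. If the values $x\cdot y_i$ are nonincreasing along $C$, then $x\cdot v\le x\cdot y_1+d\zeta$. If they are nondecreasing, then $x\cdot v\ge x\cdot y_1-d\zeta$.
\end{observation}

\begin{claim}\label{clm:compress}
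Every list $C$ of points of $U$ has a sublist $T$ of length at most $k$ such that $\cov(T)$ contains all points of $C$ and $\cov(T)\subseteq\cov(C)$.
\end{claim}

\begin{proof}
Scan $C$, and keep a point if it is not in the cover of the points kept before it. Let $T=(y_1,y_2,\dots)$ be the result. Covers grow as points are appended, and a list lies in its own cover. So $\cov(T)$ contains all points of $C$. The lists $T$ and $C$ begin with the same point, and each step of $T$ is a sum of steps of $C$. So $\cov(T)\subseteq\cov(C)$.

Suppose that $T$ has more than $k$ points, and put $g_i=y_{i+1}-y_i$ for $i\le k$. The $2^k$ subset sums of $g_1,\dots,g_k$ lie in $[-k,k]^d$. By~\eqref{eq:k}, two different subsets have sums within $\ell_\infty$-distance $\zeta$. (In the Boolean case the sums are integer vectors, and two of them coincide.) Let $i$ be the largest index on which these subsets differ. Then $g_i=\sum_{l<i}\alpha_lg_l+r$ with $\alpha_l\in\{-1,0,1\}$ and $\|r\|_\infty\le\zeta$. Therefore
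\[
y_{i+1}=y_1+\sum_{l<i}(1+\alpha_l)g_l+r\in\cov(y_1,\dots,y_i),
\]
which contradicts the decision to keep $y_{i+1}$.
\end{proof}

A \emph{split} of a set $S\subseteq U$ consists of a linear order on $S$ and a division of $S$ into an upper part and a lower part, one of which may be empty. We write $S^+$ for the upper part listed in increasing order, and $S^-$ for the lower part listed in decreasing order. We call $S$ \emph{good} if, for every split, $\cov(S^+)\cup\cov(S^-)$ contains at least half of $U$. This property does not depend on $x$.

\begin{claim}\label{clm:good}
Draw $m=40k$ points $s_1,\dots,s_m$ from $U$ independently and uniformly. The set $S$ of these points is good with probability at least $1/2$.
\end{claim}

\begin{proof}
We use the sample compression argument of~\cite{LW86}. Suppose that some split shows that $S$ is not good, and apply Claim~\ref{clm:compress} to $S^+$ and $S^-$. We obtain an index set $I$ with $|I|\le2k$ and a split $(T^+,T^-)$ of $\{s_i:i\in I\}$, such that $R=\cov(T^+)\cup\cov(T^-)$ contains every sample but less than half of $U$.

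Fix $I$ and condition on $(s_i)_{i\in I}$. These points have at most $(2k)^{2d}(2k+1)\le2^{4k}$ splits, and each split determines a set $R$. If $R$ contains less than half of $U$, it contains all the other samples with probability at most $2^{-(m-2k)}=2^{-38k}$. There are at most $(em/2k)^{2k}\le2^{12k}$ choices of $I$. So $S$ fails to be good with probability at most $2^{12k+4k-38k}\le1/2$.
\end{proof}

To sort a good set cheaply we use Fredman's theorem, as in~\cite{KLM19}.

\begin{fact}[\cite{Fre76}]\label{fact:fredman}
If the order of $m$ items is known to belong to a given set $\Pi$ of orders, it can be determined with at most $\log_2|\Pi|+2m$ comparisons.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
We work in rounds until $U$ is empty. In each round we pick a set $S$ of at most $40k$ points that is good for the current $U$, which exists by Claim~\ref{clm:good}. We sort $S$ using Fact~\ref{fact:fredman}, at a cost of $2d\log_2(40k)+80k=O(k)$ comparisons.

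For task (a), we use the split whose upper part is empty. We record the best point of $S$ and delete $\cov(S^-)$ from $U$. By Observation~\ref{obs:sound}, no deleted point exceeds the recorded one in value by more than $d\zeta$. At the end we return the best recorded point, which takes one more comparison per round.

For task (b), we query the labels of $S$ and split it into its positive and negative points. The points of $U$ in $\cov(S^+)$ are labeled positive, the other points of $U$ in $\cov(S^-)$ are labeled negative, and both groups are deleted. By Observation~\ref{obs:sound}, a point labeled positive has $x\cdot v\ge\theta-d\zeta$, and a point labeled negative has $x\cdot v<\theta+d\zeta$. So the label is correct whenever $|x\cdot v-\theta|>d\zeta$.

In both cases each round deletes at least half of $U$, so there are at most $\log_2|U|+1$ rounds.
\end{proof}

\begin{remark}\label{rem:real}
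In the Boolean case $\zeta=0$, and the proof does not use any bound on $x$. Taking $U=V$ therefore solves the problem for arbitrary real weights with $O(n\log n\log(2|\cF|))$ comparisons. This is the bound of~\cite{CDG25} with one logarithm saved by Fredman's theorem, and it can still be quadratic.
\end{remark}

\subsection{Applications}\label{sec:apps}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:buckets} with accuracy $\eps/2$, and let $U$ contain one point from each class. Then $\log(2|U|)=O(\log(d/\eps))$. Apply Lemma~\ref{lem:sieve} to $U$, with $\zeta=0$ in the Boolean case and $\zeta=\eps/(2d)$ otherwise. In both cases $k=O(d\kappa)$, so the total number of queries is $O(d\kappa\log(d/\eps))$.

For (a), the representative of an optimal point is within $\eps/2$ of optimal, and the sieve loses at most another $\eps/2$. For (b), give each point the label computed for its representative. If $|x\cdot v-\theta|>\eps$, then the representative of $v$ lies on the same side of $\theta$ at distance more than $\eps/2$, and it is labeled correctly.
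\end{proof}

Theorem~\ref{thm:geometric} is the general case of Theorem~\ref{thm:general}, with $\eps=\gamma/2$ for the second item.

\subsubsection{Integer weights}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be the set of indicator vectors of $\cF$, so that $d=n$. Let $x=w/B$ for maximization and $x=-w/B$ for minimization. Distinct values of $x\cdot v$ differ by at least $1/B$. Hence Theorem~\ref{thm:general}(a) with $\eps=1/(2B)$ returns an optimal set.
\end{proof}

\subsubsection{Perturbed real weights}

\begin{proof}[Proof of Corollary~\ref{cor:smoothed}]
Run Theorem~\ref{thm:general}(a) with $x=w$ and $\eps=p/(2n\phi)$. We have $\eps\le1$ because $\phi\ge1/2$. The output is optimal unless some other set is within $\eps$ of the optimum. We bound the probability of this event by the isolation argument of~\cite{MVV87,BV06}.

Consider an element $e$ that lies in some, but not all, feasible sets. Put
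\[
t_e=\max_{S\in\cF,\,e\notin S}w(S)-\max_{S\in\cF,\,e\in S}w(S\setminus\{e\}).
\]
This number does not depend on $w_e$. If an optimal set and another set within $\eps$ of it differ in $e$, then $|w_e-t_e|\le\eps$. This has probability at most $2\phi\eps$, and a union bound over $e$ gives $p$.
\end{proof}

\subsubsection{Subset Sum}

\begin{corollary}
Given $n\ge2$ hidden integers in $[-B,B]$, the signs of all $2^n$ subset sums can be determined with $O(n\log n\log(nB))$ comparisons between subset sums. In particular, this decides whether a nonempty subset sums to zero.
\end{corollary}

\begin{proof}
Let $V=\{0,1\}^n$ and $x=w/B$. Run Theorem~\ref{thm:general}(b) with $\eps=1/(3B)$, once for $\theta=1/(2B)$ and once for $\theta=-1/(2B)$. In both runs, a label query is answered by a comparison with the empty set. Every point has $|x\cdot v-\theta|\ge1/(2B)>\eps$, so all labels are correct. The two labels of a point determine the sign of its weight.
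\end{proof}

\section{A Polynomial-Time Variant}\label{sec:efficient}

We now prove Theorem~\ref{thm:efficient}. Let $V\subseteq\{0,1\}^n$ and $x=\pm w/B$ be as in the proof of Theorem~\ref{thm:main}, and put
\[
\eps=\frac1{2B},\qquad \eta=\frac{\eps}{250n^2}.
\]
We maintain the same kind of body $K$ as in Section~\ref{sec:cut}, so Claims~\ref{clm:floor} and~\ref{clm:cut} remain valid. We have to approximate $c_K$ and $\sigma_K$, to find a useful pair, and to implement the sieve.

\paragraph{Approximating the moments.}
The body $K\subseteq[-2,2]^n$ is an explicit polytope that contains a ball of radius $\eta/n$. Such a body can be brought into nearly isotropic position in randomized polynomial time~\cite{KLS97}. That is, with high probability we can compute vectors $c,b_1,\dots,b_n$ such that for all $u$,
\begin{equation}\label{eq:moments}
|(c-c_K)\cdot u|\le\frac{\sigma_K(u)}{20}
\qquad\text{and}\qquad
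\frac{\sigma_K(u)}2\le\Big(\sum_{i}(b_i\cdot u)^2\Big)^{1/2}\le2\sigma_K(u).
\end{equation}
Taking $u$ to be a coordinate vector shows that all entries of these vectors have absolute value at most $4$. Round the entries to the nearest multiples of $\eta/n$, and call the results $\tilde c,\tilde b_1,\dots,\tilde b_n$. For $u\in[-1,1]^n$, rounding changes each inner product with $u$ by at most $\eta/2$. After scaling by $n/\eta$, the rounded vectors are integer vectors with entries of size $\poly(n,B)$.

\paragraph{Finding a pair.}
Two equations $a\cdot v=t$ and $a'\cdot v=t'$ with integer coefficients can be merged into the single equation $(Ma+a')\cdot v=Mt+t'$, provided that $M>2n\|a'\|_\infty$ and $|t'|\le n\|a'\|_\infty$. Prescribing any set of coordinates of $v\in\{0,1\}^n$ is one more equation, with coefficients in $\{-1,0,1\}$. So the exact algorithm can test a constant number of equations at once, and it can construct a solution one coordinate at a time. In time $\poly(n,B)$ we can therefore list, for every $i$, all values of the pair $(\tilde c\cdot v,\ \tilde b_i\cdot v)$ over $v\in V$, each with a witness.

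Our classes are now the level sets of $v\mapsto\tilde c\cdot v$, and there are $\poly(n,B)$ of them. If $u$ is the difference of two points of one class, then by~\eqref{eq:moments},
\begin{equation}\label{eq:level}
|c_K\cdot u|\le\eta/2+\sigma_K(u)/20.
\end{equation}
From the lists we can decide whether some class contains two points whose difference $u$ has $|\tilde b_i\cdot u|\ge40\eta$ for some $i$.

\begin{claim}
If such a pair exists, then its difference satisfies the hypothesis of Claim~\ref{clm:cut}. If none exists, then any two points of one class have the same weight.
\end{claim}

\begin{proof}
In the first case, $|b_i\cdot u|\ge39\eta$, and so $\sigma_K(u)\ge19\eta$ by~\eqref{eq:moments}. Then~\eqref{eq:level} gives
\[
|c_K\cdot u|+\eta\le\Big(\frac{3}{38}+\frac1{20}\Big)\sigma_K(u)\le\frac{\sigma_K(u)}6.
\]
In the second case, every difference $u$ within a class has $|b_i\cdot u|\le40.5\eta$ for all $i$. Hence $\sigma_K(u)\le81\sqrt n\,\eta$. By~\eqref{eq:level} and Fact~\ref{fact:convex}(iii),
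\[
|x\cdot u|\le\eta/2+(n+2)\,\sigma_K(u)\le250n^2\eta=\eps<1/B.
\]
Since $x\cdot u$ is a multiple of $1/B$, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
While such a pair exists, compare it and cut $K$. By Claims~\ref{clm:floor} and~\ref{clm:cut}, this happens $O(n\log(nB))$ times. We amplify the randomized subroutines so that all their calls succeed with high probability, and we abort if the bound on the number of cuts is exceeded. At the end, one witness from each class forms an explicit set $U$ of size $\poly(n,B)$ that contains an optimal point.

Now run the sieve for task (a) with $\zeta=0$, so that $k=O(n\log n)$. In each round, draw $S$ at random and sort it by mergesort, using $O(k\log k)$ comparisons. Membership in $\cov(S^-)$ is a linear program. By Observation~\ref{obs:sound}, the deletions are valid whether or not $S$ is good. By Claim~\ref{clm:good}, each round halves $U$ with probability at least $1/2$. So the expected number of rounds is $O(\log(nB))$, and the expected number of comparisons is $O(n\log^2n\log(nB))$.
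\end{proof}

\section{Lower Bounds}\label{sec:lower}

The bounds in this section use standard arguments.

\begin{theorem}\label{thm:lower}
There are instances on which:
\begin{enumerate}
\item[(a)] finding an optimal set requires $\Omega(n)$ comparisons, already for $B=1$;
\item[(b)] finding a point within $\eps\le1/4$ of optimal in a set $V\subset[0,1]^d$ requires $\Omega(d\log(1/\eps))$ comparisons;
\item[(c)] sorting all feasible sets deterministically requires $\Omega(n^2)$ comparisons, already for $B=O(n^2)$.
\end{enumerate}
Parts (a) and (b) also hold for randomized algorithms with success probability $2/3$.
\end{theorem}

For (a) and (b) we give a hard distribution, so it suffices to consider deterministic algorithms.

\paragraph{Set families.}
\begin{proof}[Proof of (a)]
Let $\cF$ consist of the singletons. Give weight $1$ to a uniformly random element and weight $0$ to the others. Along the execution in which every answer is a tie, an algorithm with $q$ comparisons inspects at most $2q$ elements and outputs one. It can succeed only if the heavy element is among these, which has probability at most $(2q+1)/n$.
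\end{proof}

\paragraph{Point sets.}
\begin{proof}[Proof of (b)]
Let $h=\lfloor d/2\rfloor$, $r=\lfloor1/(2\sqrt\eps)\rfloor$ and $A=\{0,1/r,\dots,1\}^h$. For $a\in A$, let $v_a=(a_1,a_1^2,\dots,a_h,a_h^2)$, and let $V$ be the set of these points. For a uniformly random $b\in A$, let $x=(b_1,-\frac12,\dots,b_h,-\frac12)$. If $d$ is odd, append a zero to all these vectors. Then
\[
x\cdot v_b-x\cdot v_a=\tfrac12\|a-b\|_2^2,
\]
which is at least $1/(2r^2)>\eps$ when $a\ne b$. So $v_b$ is the only correct output. An algorithm with $q$ comparisons has at most $3^q$ possible outputs, and hence $3^q\ge\frac23(r+1)^h$.
\end{proof}

\paragraph{Sorting.}
\begin{proof}[Proof of (c)]
We follow the idea of~\cite{Fre76}. Take $n=2r$ elements $a_1,\dots,a_r,b_1,\dots,b_r$, and let $\cF$ consist of the sets $\{a_i,b_j\}$. Let $a_1$ and $b_1$ have weight $0$, and specify the other weights by the increments $\alpha_i=w(a_{i+1})-w(a_i)$ and $\beta_j=w(b_{j+1})-w(b_j)$. Put $M=10r$, and answer all queries according to $\alpha_i=M+3$ and $\beta_j=M$.

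Fix $i,j<r$, and consider instead the weights obtained by changing $\alpha_i$ to $M+1$ and $\beta_j$ to $M+2$. Under both weightings, the weight of $\{a_s,b_t\}$ is $M(s+t-2)$ plus a number in $[0,M)$. So sets with different $s+t$ keep their order.

For fixed $s+t$, passing from $\{a_s,b_{t+1}\}$ to $\{a_{s+1},b_t\}$ changes the weight by $\alpha_s-\beta_t$. Originally every such step equals $3$. Under the new weights, the step with $(s,t)=(i,j)$ equals $-1$, the other steps with $s+t=i+j$ still equal $3$, and all remaining steps are positive. Thus the only comparison whose outcome changes is the one between $\{a_i,b_{j+1}\}$ and $\{a_{i+1},b_j\}$. A correct algorithm must make this comparison for each of the $(r-1)^2$ pairs $(i,j)$.
\end{proof}

\end{document}
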